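\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\GL}{\mathrm{GL}(d,\R)}
\newcommand{\F}[2]{\dot{\mathbf{F}}^{#1}_{#2}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SP}{\mathcal{S}'/\mathcal{P}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\tpsi}{\widetilde{\psi}}
\DeclareMathOperator{\supp}{supp}

\title{Embeddings between anisotropic Triebel-Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines all inclusions
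$\F{\alpha}{p_1,q_1}(A)\subseteq\F{\beta}{p_2,q_2}(B)$ between homogeneous
anisotropic Triebel-Lizorkin spaces, for arbitrary expansive matrices $A,B$,
all $\alpha,\beta\in\R$ and all $p_1,p_2,q_1,q_2\in(0,\infty]$.
For non-equivalent matrices, the admissible smoothness parameters are described
by a convex polygon, computed from the eigenvalues and eigenspaces of $A$ and $B$.
At its vertices, the cases $p_1\le1$ and $p_2=\infty$ have a sharp threshold that
depends on the unipotent parts of the matrices. The rigidity theorem of
Koppensteiner, van Velthoven and Voigtlaender is the special case in which both
inclusions hold.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $A\in\GL$ is expansive, i.e., its eigenvalues lie outside the closed
unit disc, and put $a=|\det A|$. A Schwartz function $\varphi$ is called
\emph{$A$-analyzing} if $\widehat\varphi\in C_c^\infty(\R^d\setminus\{0\})$ and the
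Fourier transforms of the dilates $\varphi_i=a^i\varphi(A^i\cdot)$, $i\in\Z$, have
no common zero other than $0$. For $\alpha\in\R$ and $p,q\in(0,\infty]$, the
Triebel-Lizorkin space $\F{\alpha}{p,q}(A)$ of \cite{BH,B07} is the subspace of
$\SP$ (tempered distributions modulo polynomials) given by the quasi-norm
\begin{align*}
\|f\|_{\F{\alpha}{p,q}(A)}
 &=\big\|\,\|(a^{\alpha i}f*\varphi_i)_{i\in\Z}\|_{\ell^q}\big\|_{L^p},
 && p<\infty,\\
\|f\|_{\F{\alpha}{\infty,q}(A)}
 &=\sup_{\ell\in\Z,\,w\in\R^d}\bigg(a^{\ell}\int_{A^{-\ell}\Omega_A+w}
   \sum_{i\ge\ell}|a^{\alpha i}f*\varphi_i|^q\,dx\bigg)^{1/q},
 && q<\infty,
\end{align*}
and $\|f\|_{\F{\alpha}{\infty,\infty}(A)}=\sup_i a^{\alpha i}\|f*\varphi_i\|_{L^\infty}$.
Here $\Omega_A$ is an ellipsoid adapted to $A$.

The dependence of such spaces on the matrix has mostly been studied by asking when
two of them are equal. Two expansive matrices are \emph{equivalent} if their
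homogeneous quasi-norms are comparable, see Section~\ref{sec:exp}. This relation
classifies the anisotropic Hardy spaces (Bownik \cite{B03}) and Besov spaces
(Cheshmavar and F\"uhr \cite{CF}). Koppensteiner, van Velthoven and Voigtlaender
\cite{KVV} proved that equivalent matrices have the same Triebel-Lizorkin spaces,
and that the only spaces shared by non-equivalent matrices are $\F{0}{p,2}=L^p$,
$1<p<\infty$. Equality has since been characterized for inhomogeneous spaces
\cite{VV1} and for sequence spaces \cite{VV2}; see also the survey \cite{BV}.

Less is known about inclusions. For a single isotropic or diagonal dilation there
are the Sobolev embeddings of \cite{J,JS}. Embeddings of anisotropic Besov spaces
into classical Sobolev spaces are studied in \cite{BF}. The general theory of
\cite{V} concerns Besov-type norms, and its sharp criteria rest on subordination
hypotheses between the frequency covers. We know of no earlier characterization of
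\begin{equation}\label{eq:emb}
\F{\alpha}{p_1,q_1}(A)\subseteq\F{\beta}{p_2,q_2}(B)
\end{equation}
for non-equivalent $A$ and $B$. The present paper gives one, without restrictions
on the matrices or the parameters.

\subsection{Main results}

Let $A,B\in\GL$ be expansive, $a=|\det A|$ and $b=|\det B|$. Let $A=A_eA_hA_u$ be
the real multiplicative Jordan decomposition: the factors commute, $A_e$ is
diagonalizable over $\mathbb C$ with unimodular eigenvalues, $A_h$ is diagonalizable
over $\R$ with positive eigenvalues, and $A_u$ is unipotent. Decompose $B$ likewise,
and choose bases $(e_k)$ and $(e'_l)$ of $\R^d$ with
\[
A_he_k=a^{\lambda_k}e_k,\qquad B_he'_l=b^{\mu_l}e'_l .
\]
Then $\lambda_k,\mu_l>0$ and $\sum_k\lambda_k=\sum_l\mu_l=1$. For
$S,S'\subseteq\{1,\dots,d\}$ with $|S|+|S'|=d$, set
\[
z_{S,S'}=\Big(\sum_{k\in S}\lambda_k,\ \sum_{l\in S'}\mu_l\Big),\qquad
D_{S,S'}(i,j)=\det\big[(A_u^{-i}e_k)_{k\in S},\,(B_u^{-j}e'_l)_{l\in S'}\big].
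\]
Each $D_{S,S'}$ is a polynomial in $(i,j)\in\Z^2$. Define the (possibly degenerate)
polygon
\[
\Delta=\Delta(A,B)=\operatorname{conv}\big\{z_{S,S'}:
 (e_k)_{k\in S},(e'_l)_{l\in S'}\text{ together form a basis of }\R^d\big\}.
\]
It has the vertices $(1,0)$ and $(0,1)$, and all its other points lie in $(0,1)^2$.
Any further vertex $z$ is called \emph{proper}, and its \emph{order} is
\[
\nu(z)=\max\{\deg D_{S,S'}: z_{S,S'}=z,\ D_{S,S'}\not\equiv0\},
\]
where $\deg$ is the total degree. Neither $\Delta$ nor $\nu$ depends on the bases
(Lemma~\ref{lem:volume}).

\begin{theorem}\label{thm:main}
Let $A,B\in\GL$ be expansive and not equivalent. Let $\alpha,\beta\in\R$ and
$p_1,p_2,q_1,q_2\in(0,\infty]$, and put
\[
\gamma=\min\Big\{1,\frac1{p_1}\Big\}-\frac1{p_2},\qquad
\alpha_0=\alpha-\max\Big\{0,\frac1{p_1}-1\Big\}.
\]
Then \eqref{eq:emb} holds if and only if one of the following conditions does:
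\begin{enumerate}[(i)]
\item $1<p_1=p_2<\infty$, $\alpha=\beta=0$ and $q_1\le2\le q_2$;
\item $\gamma>0$, the point $z=(\alpha_0/\gamma,-\beta/\gamma)$ lies in
$\Delta(A,B)$, and at least one of the following is true:
 \begin{enumerate}[(a)]
 \item $1<p_1<p_2<\infty$;
 \item $z$ is not a proper vertex;
 \item $z$ is a proper vertex and $\gamma\ge1/(1+\nu(z))$.
 \end{enumerate}
\end{enumerate}
\end{theorem}

For equivalent matrices, \cite[Theorem~1.2]{KVV} reduces the problem to $A=B$, where
the answer has the classical form. We record it to complete the picture.

\begin{theorem}\label{thm:equiv}
If $A$ and $B$ are equivalent, then \eqref{eq:emb} holds if and only if
$\alpha-1/p_1=\beta-1/p_2$ and either $p_1<p_2$, or $p_1=p_2$ and $q_1\le q_2$.
\end{theorem}

Since $\gamma>0$ means $p_2>\max\{1,p_1\}$, a single inclusion often forces
equivalence.

\begin{corollary}\label{cor:rigid}
If \eqref{eq:emb} holds with $p_2\le\max\{1,p_1\}$, then $A$ and $B$ are equivalent,
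or the parameters are as in Theorem~\ref{thm:main}(i).
\end{corollary}

Applying these results to both inclusions of an equality gives
\cite[Theorem~1.1]{KVV}. In contrast to the proof there, the classification of Hardy
spaces is not used as an input.

The scaling relation $\alpha-1/p_1=\beta-1/p_2$ corresponds to the segment from
$(1,0)$ to $(0,1)$. Whenever $\Delta$ is larger, there are embeddings between
homogeneous spaces that violate this relation. As an example, let
\[
B=\begin{pmatrix}2&0\\0&4\end{pmatrix},\qquad
A_0=\begin{pmatrix}2&0\\0&2\end{pmatrix},\qquad
A_1=\begin{pmatrix}2&2\\0&2\end{pmatrix}.
\]
Both $\Delta(A_0,B)$ and $\Delta(A_1,B)$ equal the parallelogram with proper vertices
$(\frac12,\frac13)$ and $(\frac12,\frac23)$. The second of these has order $0$ for
$A_0$. It has order $1$ for $A_1$, where $D_{\{2\},\{2\}}(i,j)=-i$ in the standard
basis. Thus, for $1<p\le\infty$ and $\gamma=1-1/p$, the inclusion
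\[
\F{\gamma/2}{1,q_1}(A)\subseteq\F{-2\gamma/3}{p,q_2}(B)
\]
holds for $A=A_0$ exactly when $p=\infty$, and for $A=A_1$ exactly when $p\ge2$.

\subsection{Methods}

As in \cite{CF,KVV}, we compare the frequency covers induced by the two matrices.
Equality of spaces is decided by counting intersections of the covers. For inclusions
we need the volume $v(i,j)$ of the intersection of the $i$-th frequency ellipsoid of
$A$ with the $j$-th one of $B$. The polygon $\Delta$ turns out to be the set of $z$
with $v(i,j)\lesssim a^{z_1i}b^{z_2j}$. It is a projection of a basis polytope, of the
kind that governs the rank one Brascamp-Lieb inequalities \cite{Ba}.

\subsubsection*{Necessary conditions}
We test \eqref{eq:emb} on functions adapted to one intersection, or to all
intersections with one fixed set of either cover. This bounds the entries, row sums
and column sums of powers of the matrix $a^{-z_1i}b^{-z_2j}v(i,j)$. The restrictions
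on $q_1,q_2$ come from the sums of modulated bumps used in \cite[Section~4]{KVV}.

\subsubsection*{Sufficient conditions}
The main step is an $L^{p_1}$--$L^{p_2}$ estimate for the composition of a Riesz
potential for $A$ with one for $B$, valid up to the boundary of $\Delta$. It combines
a square function with two homogeneities (compare \cite{HLLRS}) with a pointwise
interpolation in the manner of Hedberg \cite[Section~3.1]{AH}. Independence of
$q_1,q_2$ then follows from positivity, through anisotropic forms of Wolff's
inequality \cite{AH} and of the Carleson embedding \cite{CMS}.

\subsection{Organization}
Section~\ref{sec:geom} treats the geometry of the two covers, and
Section~\ref{sec:TL} lists the facts on function spaces that we use. Necessity is
proved in Section~\ref{sec:nec} and sufficiency in Section~\ref{sec:suff}. Four
estimates of classical type are proved in the appendix.

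\subsection{Notation}
We write $\m$ for Lebesgue measure, $\|\cdot\|_p$ for the $L^p$ quasi-norm, $p'$ for
the conjugate exponent, $\ball$ for the open Euclidean unit ball and $A^*$ for the
transpose. Further, $\widehat f(\xi)=\int f(x)e^{-2\pi\mathrm i\xi\cdot x}dx$ and
$M_\xi f(x)=e^{2\pi\mathrm i\xi\cdot x}f(x)$. The pairing
$\langle\cdot,\cdot\rangle$ is sesquilinear. Constants in $\lesssim$ and $\asymp$ may
depend on the matrices, the exponents and fixed auxiliary functions, but not on scale
indices or on the function being estimated.

\section{Expansive matrices and homogeneous covers}\label{sec:geom}

\subsection{Expansive matrices}\label{sec:exp}

The facts in this subsection are from \cite[Sections~2, 3 and~10]{B03}. For each
expansive $M$ there is a centered open ellipsoid $\Omega_M$ of measure one with
$\kappa\Omega_M\subseteq M\Omega_M\subseteq\Lambda\Omega_M$ for some
$1<\kappa\le\Lambda$. We fix $\kappa,\Lambda$ that work for all
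$M\in\{A,B,A^*,B^*\}$. The homogeneous quasi-norm $\rho_A$ equals $a^i$ on
$A^{i+1}\Omega_A\setminus A^i\Omega_A$, and $\rho_A(0)=0$. It is even, grows at most
polynomially, and satisfies $\rho_A(Ax)=a\rho_A(x)$ and
$\rho_A(x+y)\lesssim\rho_A(x)+\rho_A(y)$. Equivalence of $A$ and $B$ means
$\rho_A\asymp\rho_B$. By \cite[Lemma~10.2]{B03}, it holds if and only if
\begin{equation}\label{eq:criterion}
\sup_{k\in\Z}\|A^{-k}B^{\lfloor ck\rfloor}\|<\infty,\qquad c=\ln a/\ln b.
\end{equation}

\subsection{Homogeneous covers}

Put
\[
E_i=(A^*)^i\Omega_{A^*},\quad F_j=(B^*)^j\Omega_{B^*},\quad
Q_i=E_{i+1}\setminus E_{i-1},\quad P_j=F_{j+1}\setminus F_{j-1}.
\]
Both $(Q_i)$ and $(P_j)$ cover $\R^d\setminus\{0\}$. Let
\[
\cR=\{(i,j):Q_i\cap P_j\ne\varnothing\},\quad
J_i=\{j:(i,j)\in\cR\},\quad I_j=\{i:(i,j)\in\cR\},
\]
and $v(i,j)=\m(E_i\cap F_j)$. The function $v$ is nondecreasing in each variable and
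$v(i+1,j+1)\le\Lambda^dv(i,j)$. Hence bounded shifts of the indices change it by
bounded factors.

\begin{lemma}\label{lem:intervals}
We have $(i,j)\notin\cR$ if and only if $E_{i+1}\subseteq F_{j-1}$ or
$F_{j+1}\subseteq E_{i-1}$. The sets $J_i=[j^-(i),j^+(i)]$ and $I_j=[i^-(j),i^+(j)]$
are finite nonempty intervals of integers. Every $(i,j)\notin\cR$ satisfies
$j>j^+(i)$ or $i>i^+(j)$, and
\begin{equation}\label{eq:outside}
v(i,j)=\begin{cases}
a^i&\text{if }j\ge j^+(i)\text{ or }i\le i^-(j),\\
b^j&\text{if }i\ge i^+(j)\text{ or }j\le j^-(i).
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
On a ray from the origin, $Q_i$ and $P_j$ are nonempty intervals $[r,r')$ and
$[s,s')$, whose endpoints are even continuous functions of the direction. They are
disjoint if and only if $r'\le s$ or $s'\le r$. These two conditions are closed and
mutually exclusive, and projective space is connected. This proves the first claim.
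For fixed $i$, the first inclusion holds on a half-line $j>j^+(i)$ and the second on
a half-line $j<j^-(i)$. For fixed $j$, they hold on half-lines $i<i^-(j)$ and
$i>i^+(j)$, respectively. In particular, $F_{j^-(i)}\subseteq E_i\subseteq F_{j^+(i)}$
and $E_{i^-(j)}\subseteq F_j\subseteq E_{i^+(j)}$. The remaining claims follow.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $(i,j)\in\cR$.
\begin{enumerate}[(i)]
\item For $n\ge0$, we have $v(i-n,j)+v(i,j-n)\lesssim\kappa^{-n}v(i,j)$.
Consequently, $\sum_{l\in J_i}v(i,l)^s\lesssim a^{si}$ for each $s>0$.
\item For $\ell\le j$, we have $i\ge i^-(\ell)$ and
$v(i,\ell)\lesssim a^i\kappa^{-\max\{j-\ell,\;i-i^-(\ell)\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subseteq V$ be bounded open symmetric convex sets, and suppose that
$\xi\in V\setminus tU$ with $t\ge1$. The translates $U+2k\xi/t$, for integers
$0\le k\le t$, are disjoint subsets of $3V$. Hence $\m(U)\le3^d\m(V)/t$.

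For (i), take $V=E_{i+1}\cap F_{j+1}$, $\xi\in Q_i\cap P_j$ and $t=\kappa^n$, with
$U=E_{i-n-1}\cap F_j$ or $U=E_i\cap F_{j-n-1}$. The bound for the sum follows on
choosing $j=j^+(i)$.

For (ii), put $i_0=i^-(\ell)$. If $i<i_0$, then
$E_{i+1}\subseteq F_{\ell-1}\subseteq F_{j-1}$, contrary to $(i,j)\in\cR$. Take
$V=E_{i+1}$ and $U=E_{i+1}\cap F_{\ell-1}$. We may use $t=\kappa^{j-\ell}$, because
$V\not\subseteq F_{j-1}$. We may also use $t=\kappa^{i-i_0}$, because
$V\supseteq\kappa^{i-i_0}E_{i_0+1}$ and $E_{i_0+1}\not\subseteq F_{\ell-1}$.
\end{proof}

Non-equivalence enters the paper only through the next lemma.

\begin{lemma}\label{lem:nonequiv}
Suppose that $A$ and $B$ are not equivalent.
\begin{enumerate}[(i)]
\item $\sup_i|J_i|=\sup_j|I_j|=\infty$.
\item Let $\theta,\sigma,\tau\in\R$. If $v(i,j)^\theta\lesssim a^{\sigma i}b^{\tau j}$
on $\cR$, then this estimate holds on $\Z^2$, and $0\le\sigma\le\theta$,
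$0\le\tau\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion $E_i\subseteq F_{j^+(i)}$ gives $\|A^iB^{-j^+(i)}\|\lesssim1$ and
$b^{j^+(i)}/a^i\ge1$. If this quotient were bounded, then $j^+(i)-ci$ would be
bounded, and \eqref{eq:criterion} would follow with $k=-i$. So it is unbounded. As
$b^{j^-(i)}\le a^i$, we get $\sup_i|J_i|=\infty$, and (i) follows by symmetry.

The numbers $n_i=j^+(i)+j^+(-i)$ are not bounded above, since
$b^{n_i}\ge b^{j^+(i)}/a^i$. Multiplying the estimates at $(i,j^+(i))$ and
$(-i,j^+(-i))$ and using \eqref{eq:outside} gives $1\lesssim b^{\tau n_i}$. Thus
$\tau\ge0$, and symmetrically $\sigma\ge0$. If $j>j^+(i)$, then $v(i,j)=v(i,j^+(i))$,
and if $i>i^+(j)$, then $v(i,j)=v(i^+(j),j)$. Hence the estimate extends to $\Z^2$.
For $i=0$ and $j\to-\infty$ it reads $b^{\theta j}\lesssim b^{\tau j}$, so
$\tau\le\theta$. Likewise $\sigma\le\theta$.
\end{proof}

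\subsection{The polygon}

For $z\in\R^2$, let $\mathcal V_z$ be the span of the polynomials $D_{S,S'}$ with
$z_{S,S'}=z$. The set $\Sigma=\{z:\mathcal V_z\ne\{0\}\}$ is finite. For
$z\in\Sigma$, put $\Pi_z=\max\{|D_{S,S'}|:z_{S,S'}=z\}$.

\begin{lemma}\label{lem:volume}
The spaces $\mathcal V_z$ do not depend on the eigenbases. Moreover,
$\Pi_z\gtrsim1$ for $z\in\Sigma$, $\Delta=\operatorname{conv}\Sigma$, and
\[
v(i,j)^{-1}\asymp\max_{z\in\Sigma}\,a^{-z_1i}b^{-z_2j}\,\Pi_z(i,j),
\qquad(i,j)\in\Z^2.
\]
\end{lemma}

\begin{proof}
Two eigenbases differ by a change of basis within each eigenspace, so the first claim
follows from multilinearity. Since $(A_u^{-i_0}e_k)$ and $(B_u^{-j_0}e'_l)$ are again
eigenbases, $\mathcal V_z$ is invariant under integer translations. Taking repeated
differences shows that $1\in\mathcal V_z$ for $z\in\Sigma$, whence $\Pi_z\gtrsim1$.
In particular $\Pi_z(0,0)>0$, which gives $\Delta=\operatorname{conv}\Sigma$.

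Let $W$ be the $d\times2d$ matrix with columns $a^{-\lambda_ki}A_u^{-i}e_k$ and
$b^{-\mu_lj}B_u^{-j}e'_l$. The integer powers of $A_e$ and $B_e$ are bounded, so
$|W^*\xi|\asymp|(A^*)^{-i}\xi|+|(B^*)^{-j}\xi|$. Therefore
$v(i,j)\asymp\m(\{|W^*\xi|<1\})\asymp\det(WW^*)^{-1/2}$, and the Cauchy-Binet
formula completes the proof.
\end{proof}

\begin{lemma}\label{lem:factor}
If $z_{S,S'}$ is a vertex of $\Delta$, then $D_{S,S'}(i,j)$ is the product of a
polynomial in $i$ and a polynomial in $j$.
\end{lemma}

\begin{proof}
We use the exchange argument for bases of least weight. The set of $(s,t)$ for which
the vertex minimizes $sz_1+tz_2$ on $\Delta$ has interior points. Choose such a pair
with $s\lambda_k\ne t\mu_l$ for all $k,l$. Give $A_u^{-i}e_k$ the weight $s\lambda_k$
and $B_u^{-j}e'_l$ the weight $t\mu_l$. Let $V_\tau$ be the span of those of these
$2d$ vectors that have weight at most $\tau$. It is a sum of eigenspaces of $A_h$ and
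$B_h$, hence independent of $(i,j)$.

We may assume that $D_{S,S'}(i,j)\ne0$ for some $(i,j)$. For this pair, every basis
drawn from the $2d$ vectors has total weight $sz_1+tz_2$ with $z\in\Sigma$. So the
columns of $D_{S,S'}$ form a basis of least weight. The columns of weight at most
$\tau$ span $V_\tau$. Otherwise, the expansion of some vector of weight at most $\tau$
would involve a heavier column, and exchanging the two would give a lighter basis.

Thus exactly $\dim V_\tau$ columns have weight at most $\tau$, and this count does not
involve $(i,j)$. In a fixed basis adapted to the flag $(V_\tau)$, and with columns
ordered by weight, the matrix is therefore block triangular for all $(i,j)$. Each
diagonal block involves columns of one weight only, so it depends on only one of the
variables.
\end{proof}

The conditions of Theorem~\ref{thm:main} will arise as properties of the matrix
\[
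K_z(i,j)=a^{-z_1i}b^{-z_2j}\,v(i,j),\qquad z\in\R^2 .
\]

\begin{proposition}\label{prop:K}
The matrix $K_z$ has bounded entries if and only if $z\in\Delta$. If
$z\in\Delta\cap(0,1)^2$ and $s>0$, then
\begin{equation}\label{eq:tails}
\sup_i\sum_{j\notin J_i}K_z(i,j)^s+\sup_j\sum_{i\notin I_j}K_z(i,j)^s<\infty,
\end{equation}
and the following are equivalent:
\begin{enumerate}[(i)]
\item $\sup_i\sum_{j\in J_i}K_z(i,j)^s<\infty$;
\item $\sup_j\sum_{i\in I_j}K_z(i,j)^s<\infty$;
\item $z$ is not a vertex of $\Delta$, or $s\,\nu(z)\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n=(i,j)\in\R^2$, write $[z,n]=z_1i\ln a+z_2j\ln b$ and
$H(n)=\max_{z'\in\Delta}[z-z',n]$. Lemma~\ref{lem:volume} gives
\begin{equation}\label{eq:K}
K_z(n)^{-1}\asymp\max_{z'\in\Sigma}e^{[z-z',n]}\,\Pi_{z'}(n),\qquad n\in\Z^2.
\end{equation}
Hence $e^{H(n)}\lesssim K_z(n)^{-1}\lesssim(1+|n|)^Ne^{H(n)}$ for some $N$. If
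$z\in\Delta$, then $H\ge0$ and $K_z$ is bounded. If $z\notin\Delta$, then $H<0$ on a
nonempty open cone, and $K_z$ is unbounded along a lattice ray in this cone.

Let $z\in\Delta\cap(0,1)^2$. By \eqref{eq:outside}, $K_z(i,\cdot)$ decays
geometrically beyond both ends of $J_i$, and $K_z(\cdot,j)$ does so beyond both ends
of $I_j$. This proves \eqref{eq:tails}, so in (i) and (ii) we may sum over $\Z$.
Taking $z'=(1,0)$ and $z'=(0,1)$ shows that $H>0$ at all nonzero points of the
coordinate axes. By continuity and homogeneity, there is $C\ge1$ such that
\begin{equation}\label{eq:cone}
H(n)\gtrsim|n|\quad\text{outside }\ \Gamma=\{(i,j):C^{-1}|i|\le|j|\le C|i|\}.
\end{equation}

\emph{Case 1: $z$ is not a vertex.} Then $z\pm y\in\Delta$ for some $y\ne0$, so
$H(n)\ge|[y,n]|$. If $y_1y_2\ne0$, this gives (i) and (ii). Otherwise $[y,\cdot]$
vanishes only on an axis. Then $H>0$ on $\R^2\setminus\{0\}$, so $H(n)\gtrsim|n|$,
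and (i) and (ii) hold again.

\emph{Case 2: $z$ is a vertex.} Put $\nu=\nu(z)$. Lemma~\ref{lem:factor}, applied to
a determinant of degree $\nu$, and the bound $\Pi_z\gtrsim1$ show that
$\Pi_z(n)\gtrsim(1+|n|)^\nu$ on $\Gamma$. Thus $K_z(n)\lesssim(1+|n|)^{-\nu}$ on
$\Gamma$. The $i$-th row of $\Gamma$ has $\lesssim1+|i|$ lattice points, and similarly
for columns. Together with \eqref{eq:cone}, this gives (i) and (ii) if $s\nu\ge1$.

Conversely, since $z$ is a vertex, there are $\epsilon>0$ and a nonempty open cone on
which $[z-z',n]\le-\epsilon|n|$ for all $z'\in\Sigma\setminus\{z\}$. On this cone,
\eqref{eq:K} gives $K_z(n)\gtrsim(1+|n|)^{-\nu}$. For large $L$, the cone contains an
$L\times L$ square of lattice points of norm $\lesssim L$. So each of (i) and (ii)
implies $L^{1-s\nu}\lesssim1$, that is, $s\nu\ge1$.
\end{proof}

The proposition will be used with $s=\gamma/(1-\gamma)$ and $0<\gamma<1$. For this
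value,
\begin{equation}\label{eq:threshold}
s\,\nu(z)\ge1\iff\gamma\ge1/(1+\nu(z)).
\end{equation}

\section{Anisotropic Triebel-Lizorkin spaces}\label{sec:TL}

\subsection{Analyzing vectors}

Choose $\vartheta\in C_c^\infty(E_1)$ with $0\le\vartheta\le1$ and $\vartheta=1$ near
$\overline{E_0}$. Define $\varphi$ by $\widehat\varphi=\vartheta-\vartheta(A^*\cdot)$,
and let $\tphi=\sum_{|k|\le2}\varphi_k$. Both functions are $A$-analyzing and have
nonnegative Fourier transforms. We have $\supp\widehat{\varphi_i}\subseteq Q_i$ and
$\sum_i\widehat{\varphi_i}=1$ off the origin. The Fourier transform of $\tphi_i$
equals one on $E_{i+2}\setminus E_{i-2}$ and vanishes outside
$E_{i+3}\setminus E_{i-3}$. Define $\psi,\tpsi$ and their $B$-dilates
$\psi_j,\tpsi_j$ in the same way. For $f\in\SP$,
\begin{equation}\label{eq:repro}
f*\varphi_i=f*\varphi_i*\tphi_i,\qquad
f*\psi_j=\sum_{i\in I_j}f*\varphi_i*\psi_j .
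\end{equation}

\subsection{Basic properties}

We use the following known facts; they are also recalled in \cite[Sections~3
and~4]{KVV}.

\begin{enumerate}
\item[(F1)] Different analyzing vectors give equivalent quasi-norms. The spaces are
complete and embed continuously into $\SP$ \cite{BH,B07}. By the closed graph theorem,
every inclusion \eqref{eq:emb} is therefore continuous.
\item[(F2)] $\F{\alpha}{p,q}(A)\hookrightarrow\F{\alpha}{p,\tilde q}(A)$ for
$q\le\tilde q$. For $p=\infty$, this follows from the case $\tilde q=\infty$ in
\cite[Theorem~4.1]{KVV2}. In particular,
$a^{\alpha i}\|f*\eta_i\|_p\lesssim\|f\|_{\F{\alpha}{p,q}(A)}$ for each
$A$-analyzing $\eta$.
\item[(F3)] $\F{0}{p,2}(A)=L^p$ with equivalent norms for $1<p<\infty$
\cite{B03}, \cite[Theorem~7.1]{B07}.
\item[(F4)] For $p<\infty$, the maximal function
\[
f^*(x)=\sup_{i\in\Z}\ \sup_{y\in x+A^{-i}\Omega_A}a^{\alpha i}|f*\varphi_i(y)|
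\]
satisfies $\|f^*\|_p\lesssim\|f\|_{\F{\alpha}{p,\infty}(A)}$. This is contained in the
Peetre-type characterization \cite[Theorem~3.5 and Remark~3.6]{KVV1}.
\end{enumerate}

\subsection{Positive kernels}

Let $\chi^A$ be the indicator function of $\Omega_A$, and let
$\omega^A=(1+\rho_A)^{-2}$. Every Schwartz function, as well as $\chi^A$, is dominated
by a multiple of $\omega^A$. Fix an even Schwartz function $\Phi\ge\chi^A$ with
$0\le\widehat\Phi\in C_c^\infty(\R^d)$. One can take $\Phi=Ch(\delta\,\cdot)^2$, where
$\widehat h\in C_c^\infty$ is even, nonnegative and nonzero. The $L^1$-normalized
$A$-dilates are denoted by $\chi^A_i,\omega^A_i,\Phi_i$, and the corresponding
functions for $B$ by $\chi^B_j,\omega^B_j,\Psi_j$. By the definition of $\rho_A$,
\begin{equation}\label{eq:dom}
\omega^A_i\lesssim\sum_{n\ge0}a^{-n}\chi^A_{i-n}\le\sum_{n\ge0}a^{-n}\Phi_{i-n}.
\end{equation}
We have $\|\Phi_i*\Psi_j\|_1\lesssim1$ and
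$\|\Phi_i*\Psi_j\|_\infty\le\|\widehat{\Phi_i}\widehat{\Psi_j}\|_1\lesssim v(i,j)$.
Since $v$ is monotone, \eqref{eq:dom} and its analogue for $B$ give
\begin{equation}\label{eq:kernel}
\|\omega^A_i*\omega^B_j\|_r\lesssim v(i,j)^{1-1/r},\qquad1\le r\le\infty.
\end{equation}
By Young's inequality,
\begin{equation}\label{eq:young}
\|\omega^A_i*\omega^B_j*g\|_s\lesssim v(i,j)^{1/r-1/s}\|g\|_r,
\qquad1\le r\le s\le\infty.
\end{equation}

\section{Necessary conditions}\label{sec:nec}

This section proves the ``only if'' parts of Theorems~\ref{thm:main}
and~\ref{thm:equiv}.

\subsection{Preparations and notation}

Fix $\varepsilon>0$ such that $Q_0+\varepsilon E_0\subseteq E_2\setminus E_{-2}$ and
$P_0+\varepsilon F_0\subseteq F_2\setminus F_{-2}$. Fix a Schwartz function $\phi$
with $\phi(0)=1$ and $\supp\widehat\phi\subseteq\varepsilon\ball$. Let $\xi\in Q_i$,
and let $T\in\GL$ satisfy $T^*\ball\subseteq E_i$. Then $g=M_\xi[\phi(T\cdot)]$ has
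Fourier support in $E_{i+2}\setminus E_{i-2}$. Hence
\begin{equation}\label{eq:bump1}
g*\tphi_i=g,\qquad g*\tphi_k=0\ \ (|k-i|\ge5),\qquad g*\varphi_k=0\ \ (|k-i|\ge3).
\end{equation}
For $|k-i|\le2$ we have $|Ty|\lesssim|A^ky|$, and so
$1+|Tx|\lesssim(1+|T(x-y)|)(1+|A^ky|)$. Consequently, uniformly in $\xi$ and $T$,
\begin{equation}\label{eq:bump2}
|g*\varphi_k(x)|\lesssim_N(1+|Tx|)^{-N}\qquad\text{for every }N>0.
\end{equation}
The same statements hold for $B$.

For $(i,j)\in\cR$, choose $\xi_{ij}\in Q_i\cap P_j$. By adding the quadratic forms
that define $E_i$ and $F_j$, we find $T_{ij}\in\GL$ with
$T_{ij}^*\ball\subseteq E_i\cap F_j\subseteq\sqrt2\,T_{ij}^*\ball$. Thus
$|\det T_{ij}|\asymp v(i,j)$. Set $g_{ij}=M_{\xi_{ij}}[\phi(T_{ij}\cdot)]$.

\subsection{Norm estimates for auxiliary functions}

In this subsection, $p,q\in(0,\infty]$ are arbitrary. The first estimate is a variant
of one in \cite[Section~4.2]{KVV}.

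\begin{lemma}\label{lem:flat}
Let $i_1<\dots<i_n$ have gaps of at least $5$, and let $\xi_k\in Q_{i_k}$. For all
sufficiently small $\delta>0$, the function
$f=\sum_{k=1}^na^{-\alpha i_k}M_{\xi_k}[\phi(\delta\,\cdot)]$ satisfies
$\|f\|_{\F{\alpha}{p,q}(A)}\asymp n^{1/q}\delta^{-d/p}$, with constants independent of
$n,\delta,i_k,\xi_k$.
\end{lemma}

\begin{proof}
Take $\delta$ so small that $\delta\ball\subseteq E_{i_1}$ and
$|\phi(\delta\,\cdot)|\ge1/2$ on $A^{-i_1}\Omega_A$. The upper bound follows from
\eqref{eq:bump1} and \eqref{eq:bump2}. For the lower bound, use the analyzing vector
$\tphi$ and the identity $a^{\alpha i_k}|f*\tphi_{i_k}|=|\phi(\delta\,\cdot)|$. If
$p=\infty$, take $\ell=i_1$ and $w=0$ in the definition of the quasi-norm.
\end{proof}

\begin{lemma}\label{lem:column}
For $j\in\Z$ and scalars $(c_i)_{i\in I_j}$, the function $f=\sum_{i\in I_j}c_ig_{ij}$
satisfies
\[
\|f\|_{\F{\alpha}{p,q}(A)}\lesssim
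\big\|\big(a^{\alpha i}v(i,j)^{-1/p}c_i\big)_{i\in I_j}\big\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
By (F2), assume $q<\infty$. Put $h_i(x)=a^{\alpha i}|c_i|(1+|T_{ij}x|)^{-N}$. By
\eqref{eq:bump1} and \eqref{eq:bump2},
$a^{\alpha k}|f*\varphi_k|\lesssim\sum_{i\in I_j,\,|i-k|\le2}h_i$.

Let $p<\infty$ and $N>2d/p$. Then $\|h_i\|_r\asymp a^{\alpha i}|c_i|v(i,j)^{-1/r}$ for
$r\in\{p/2,\infty\}$. By Lemma~\ref{lem:growth}(i), Lemma~\ref{lem:lacunary} applies
with $v_i=v(i,j)$ and gives the claim.

Let $p=\infty$ and $N=2/q$. Since $\xi_{ij}\in\sqrt2\Lambda T_{ij}^*\ball$, we have
$|\xi_{ij}\cdot x|\lesssim|T_{ij}x|$. For $i\ge\ell-2$, the vector
$\zeta=(A^*)^{-\ell}\xi_{ij}$ lies outside $E_{i-\ell-1}$, so
$|\zeta|\gtrsim\kappa^{i-\ell}$. Hence
\[
a^\ell\int_{A^{-\ell}\Omega_A+w}\frac{dx}{(1+|T_{ij}x|)^2}
\lesssim\int_{\Omega_A}\frac{dy}{(1+|\xi_{ij}\cdot w+\zeta\cdot y|)^2}
\lesssim\frac1{|\zeta|}\lesssim\kappa^{\ell-i}.
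\]
Summing over $i\ge\ell-2$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:row}
For $i\in\Z$, we have $\|\tphi_i\|_{\F{\alpha}{p,q}(A)}\asymp a^{(\alpha+1-1/p)i}$ and
\[
\|\tphi_i\|_{\F{\beta}{p,q}(B)}\gtrsim
\big\|\big(b^{\beta j}v(i,j)^{1-1/p}\big)_{j\in J_i}\big\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
The first claim follows by dilation. For $j\in J_i$, the Fourier transform of
$\tphi_i*\tpsi_j$ is nonnegative, vanishes outside $\Lambda^3(E_i\cap F_j)$, and
equals one on $\xi_{ij}+\varepsilon(E_i\cap F_j)$. By Fourier inversion, there is
$\delta=\delta(\Lambda)>0$ such that
\[
\operatorname{Re}(\tphi_i*\tpsi_j)\gtrsim v(i,j)\quad\text{on }\
U_j=\{x:|T_{ij}x|<\delta\}.
\]
By (F2), this settles $p=\infty$. We have $\m(U_j)\asymp v(i,j)^{-1}$. By
Lemma~\ref{lem:growth}(i), there is an integer $L\ge1$, independent of $i$, such that
the sets
\[
U'_j=U_j\setminus\bigcup\{U_l:l\in J_i,\ l\ge j+L\}
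\]
satisfy $\m(U'_j)\ge\m(U_j)/2$. No point lies in more than $L$ of them. For
$p<\infty$, it follows that
\[
\int\sup_j|b^{\beta j}\tphi_i*\tpsi_j|^p\,dx
\gtrsim\sum_{j\in J_i}\big(b^{\beta j}v(i,j)\big)^p\,\m(U'_j)
\gtrsim\sum_{j\in J_i}b^{\beta jp}v(i,j)^{p-1}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tests}
If \eqref{eq:emb} holds, then
\begin{align}
v(i,j)^{1/p_1-1/p_2}&\lesssim a^{\alpha i}b^{-\beta j},&&(i,j)\in\cR,\label{eq:N1}\\
\big\|\big(b^{\beta j}v(i,j)^{1-1/p_2}\big)_{j\in J_i}\big\|_{\ell^{p_2}}
&\lesssim a^{(\alpha+1-1/p_1)i},&&i\in\Z.\label{eq:N2}
\end{align}
If, in addition, $p_1>1$ and $p_2=\infty$, then
\begin{equation}\label{eq:N3}
\big\|\big(a^{-\alpha i}v(i,j)^{1/p_1}\big)_{i\in I_j}\big\|_{\ell^{p_1'}}
\lesssim b^{-\beta j},\qquad j\in\Z.
\end{equation}
\end{corollary}

\begin{proof}
The inclusion is continuous by (F1), so Lemma~\ref{lem:row} gives \eqref{eq:N2}. The
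function $f$ of Lemma~\ref{lem:column} satisfies $f*\tpsi_j=f$. By (F2),
\[
b^{\beta j}\|f\|_{p_2}\lesssim
\big\|\big(a^{\alpha i}v(i,j)^{-1/p_1}c_i\big)_{i\in I_j}\big\|_{\ell^{p_1}}.
\]
A single nonzero coefficient gives \eqref{eq:N1}. Since
$\|f\|_\infty\ge|f(0)|=|\sum_ic_i|$, duality of sequence spaces gives \eqref{eq:N3}.
\end{proof}

\subsection{The case of non-equivalent matrices}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
Assume \eqref{eq:emb}.

\smallskip\noindent\textbf{Case 1:} $p_1\le1$. Here $\gamma=1-1/p_2$, and
\eqref{eq:N2} gives $v(i,j)^\gamma\lesssim a^{\alpha_0i}b^{-\beta j}$ on $\cR$. By
Lemma~\ref{lem:nonequiv}(ii), this holds on $\Z^2$, and $\gamma\ge0$. If $\gamma=0$,
then $\alpha_0=\beta=0$ by the same lemma, and \eqref{eq:N2} says $|J_i|\lesssim1$.
This contradicts Lemma~\ref{lem:nonequiv}(i). So $\gamma>0$ and $K_z$ is bounded,
whence $z\in\Delta$ by Proposition~\ref{prop:K}.

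If $p_2=\infty$, then $\gamma=1$, and (b) or (c) holds trivially. Otherwise
\eqref{eq:N2} reads $\sum_{j\in J_i}K_z(i,j)^s\lesssim1$ with
$s=\gamma p_2=\gamma/(1-\gamma)$. Proposition~\ref{prop:K} and \eqref{eq:threshold}
give (b) or (c).

\smallskip\noindent\textbf{Case 2:} $p_1>1$ and $p_1\ne p_2$. By \eqref{eq:N1},
Lemma~\ref{lem:nonequiv}(ii) and Proposition~\ref{prop:K}, we get $\gamma>0$ and
$z\in\Delta$. If $p_2<\infty$, then (a) holds. If $p_2=\infty$, then \eqref{eq:N3}
reads $\sum_{i\in I_j}K_z(i,j)^s\lesssim1$ with $s=\gamma p_1'=\gamma/(1-\gamma)$.
Again (b) or (c) follows.

\smallskip\noindent\textbf{Case 3:} $p_1=p_2=p>1$. By \eqref{eq:N1} and
Lemma~\ref{lem:nonequiv}(ii), $\alpha=\beta=0$. If $p=\infty$, then \eqref{eq:N3} says
$|I_j|\lesssim1$, which is false. So $p<\infty$.

Given $n$, use Lemma~\ref{lem:nonequiv}(i) to find $j$ and $i_1,\dots,i_n\in I_j$ with
gaps of at least $5$. Let $f$ be as in Lemma~\ref{lem:flat}, with $\xi_k=\xi_{i_kj}$
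and $\delta\ball\subseteq F_j$. At most five of the functions $f*\psi_l$ are nonzero.
By (F3), for every $q$,
\[
\|f\|_{\F{0}{p,q}(B)}\asymp\|f\|_{\F{0}{p,2}(B)}\asymp\|f\|_{\F{0}{p,2}(A)}
\asymp n^{1/2}\delta^{-d/p},\qquad
\|f\|_{\F{0}{p,q}(A)}\asymp n^{1/q}\delta^{-d/p}.
\]
Hence $n^{1/2}\lesssim n^{1/q_1}$. The same construction with $A$ and $B$ interchanged
gives $n^{1/q_2}\lesssim n^{1/2}$. Thus $q_1\le2\le q_2$, and (i) holds.
\end{proof}

\subsection{The case of equivalent matrices}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
By \cite[Theorem~1.2]{KVV}, equivalent matrices have the same spaces for all
parameters. So we may take $B=A$. Sufficiency then follows from (F2) and
Lemma~\ref{lem:sobolev}. Conversely, \eqref{eq:N1} with $i=j$ gives
$\alpha-1/p_1=\beta-1/p_2$. Lemma~\ref{lem:flat} with $n=1$ and $\delta\to0$ gives
$p_1\le p_2$. If $p_1=p_2$, the same lemma with $n\to\infty$ gives $q_1\le q_2$.
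\end{proof}

\section{Sufficient conditions}\label{sec:suff}

This section proves the ``if'' part of Theorem~\ref{thm:main}. Under condition (i),
facts (F2) and (F3) give
$\F{0}{p_1,q_1}(A)\subseteq L^{p_1}\subseteq\F{0}{p_1,q_2}(B)$.

Assume condition (ii). If $p_1<1$, then
$\F{\alpha}{p_1,q_1}(A)\subseteq\F{\alpha_0}{1,\infty}(A)$ by Lemma~\ref{lem:sobolev},
and replacing $(\alpha,p_1)$ by $(\alpha_0,1)$ does not affect (ii). In view of (F2),
we may therefore assume throughout this section that
\[
1\le p_1<p_2\le\infty,\quad\gamma=\frac1{p_1}-\frac1{p_2},\quad
(\alpha,-\beta)=\gamma z,\quad q_1=\infty,\quad q_2=q\le1.
\]
We abbreviate $f_i=f*\varphi_i$ and $\|f\|=\|f\|_{\F{\alpha}{p_1,\infty}(A)}$.

\subsection{The cases $z=(1,0)$ and $z=(0,1)$}

\begin{proposition}\label{prop:corners}
For all expansive $A,B$ and all exponents as above,
\[
\F{\gamma}{p_1,\infty}(A)\hookrightarrow\F{0}{p_2,q}(B)\qquad\text{and}\qquad
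\F{0}{p_1,\infty}(A)\hookrightarrow\F{-\gamma}{p_2,q}(B).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1:} the first embedding for $p_2<\infty$. Choose $p_1<r<r_0<p_2$ and put
$c_i=a^{i(1/r-1/p_2)}\|f_i\|_r$. Lemma~\ref{lem:sobolev} gives
\[
\|c\|_{\ell^{p_2}}\le\|c\|_{\ell^r}=\|f\|_{\F{1/r-1/p_2}{r,r}(A)}\lesssim\|f\|.
\]
Let $h_i=(\sum_{j\in J_i}|f_i*\psi_j|^q)^{1/q}$. By \eqref{eq:repro},
\eqref{eq:young} and Lemma~\ref{lem:growth}(i), we have for $s\in\{r_0,\infty\}$ that
\[
\|h_i\|_s^q\le\sum_{j\in J_i}\|f_i*\tphi_i*\psi_j\|_s^q
\lesssim\|f_i\|_r^q\sum_{j\in J_i}v(i,j)^{q(1/r-1/s)}
\lesssim\big(c_i\,a^{i(1/p_2-1/s)}\big)^q.
\]
Since $\sum_j|f*\psi_j|^q\le\sum_ih_i^q$, the claim follows from
Lemma~\ref{lem:lacunary} with $v_i=a^i$.

\smallskip\noindent\textbf{Step 2:} the first embedding for $p_2=\infty$. Here
$\|f_i*\psi_j\|_{p_1}\lesssim a^{-i/p_1}\|f\|$. By \eqref{eq:repro} and
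\eqref{eq:young},
\[
\chi^B_\ell*|f_i*\psi_j|\lesssim\omega^B_\ell*\omega^A_i*|f_i*\psi_j|
\lesssim\big(v(i,\ell)/a^i\big)^{1/p_1}\|f\|.
\]
Jensen's inequality and Lemma~\ref{lem:growth}(ii) now yield, uniformly in $\ell$,
\[
\chi^B_\ell*\sum_{j\ge\ell}|f*\psi_j|^q
\le\sum_{j\ge\ell}\sum_{i\in I_j}\big(\chi^B_\ell*|f_i*\psi_j|\big)^q
\lesssim\|f\|^q\sum_{k,n\ge0}\kappa^{-\max\{k,n\}q/p_1}\lesssim\|f\|^q.
\]

\smallskip\noindent\textbf{Step 3:} the second embedding. Choose $p_1<r<p_2$ and put
$\delta=1/p_1-1/r$. By Lemma~\ref{lem:sobolev} for $B$, it suffices to estimate
$\|f\|_{\F{-\delta}{r,r}(B)}$. This norm is the supremum of
$|\sum_j\langle f*\psi_j,h_j\rangle|$ over finite families of functions
$h_j\in C_c^\infty$ with $\sum_j(b^{\delta j}\|h_j\|_{r'})^{r'}\le1$.

The sum equals $\langle f,g\rangle$, where $g=\sum_jh_j*\psi_j$. We have
$\widehat g\in C_c^\infty(\R^d\setminus\{0\})$. By Young's inequality and the bounded
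overlap of the sets $P_j$, also $\|g\|_{\F{\delta}{r',r'}(B)}\lesssim1$. Since
$\delta=1/r'-1/p_1'$, the first embedding, with $A$ and $B$ interchanged, gives
$\|g\|_{\F{0}{p_1',1}(A)}\lesssim1$. Therefore
\[
|\langle f,g\rangle|\le\sum_i\int|f_i|\,|g*\tphi_i|\,dx\lesssim\|f\|,
\]
by H\"older's inequality if $p_1>1$, and by Lemma~\ref{lem:carleson} if $p_1=1$.
\end{proof}

\subsection{Estimates for potentials}

From now on, $z\in\Delta\cap(0,1)^2$, so that $\beta<0<\alpha$. Define the even
positive kernels
\[
k_A=\sum_{i\in\Z}a^{-\alpha i}\omega^A_i,\qquad
k_B=\sum_{j\in\Z}b^{\beta j}\omega^B_j .
\]
By Proposition~\ref{prop:K},
\begin{equation}\label{eq:weight}
a^{-\alpha i}b^{\beta j}=K_z(i,j)^\gamma\,v(i,j)^{-\gamma}\lesssim v(i,j)^{-\gamma}.
\end{equation}

\begin{proposition}\label{prop:HLS}
If $1<p_1<p_2<\infty$, then $\|k_A*k_B*g\|_{p_2}\lesssim\|g\|_{p_1}$.
\end{proposition}

\begin{proof}
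Passing from $(p_1,p_2)$ to $(p_2',p_1')$ preserves $\gamma$, so by duality we may
assume $p_1\le2$. By \eqref{eq:dom}, $k_A\lesssim\sum_ia^{-\alpha i}\Phi_i$ and
$k_B\lesssim\sum_jb^{\beta j}\Psi_j$. By density (for finite partial sums) and
monotone convergence, it suffices to prove
\[
X:=\sum_{i,j\in\Z}a^{-\alpha i}b^{\beta j}\langle\Phi_i*\Psi_j*g,h\rangle
\lesssim\|g\|_{p_1}\|h\|_{p_2'}\qquad\text{for }0\le g,h\in C_c^\infty.
\]

Since $\alpha>0$, the symbol $\sigma_A=\sum_ia^{-\alpha i}\widehat{\Phi_i}$ is smooth
and positive on $\R^d\setminus\{0\}$. It satisfies
$\sigma_A(A^*\xi)=a^{-\alpha}\sigma_A(\xi)$. Hence
$\widehat\eta=\sigma_A\widehat\varphi$ defines an $A$-analyzing vector with
$\sigma_A\widehat{\varphi_i}=a^{-\alpha i}\widehat{\eta_i}$. In the same way we get
$\sigma_B$ and a $B$-analyzing vector $\zeta$ with
$\sigma_B\widehat{\psi_j}=b^{\beta j}\widehat{\zeta_j}$. The product
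$\sigma_A\sigma_B$ is bounded outside $E_0$. It is integrable on $E_0$, because
\eqref{eq:weight} and Lemma~\ref{lem:growth}(i) give
\[
\int_{Q_i}\sigma_A\sigma_B\,d\xi\lesssim\sum_{j\in J_i}v(i,j)^{1-\gamma}
\lesssim a^{(1-\gamma)i}.
\]
So Plancherel's theorem and dominated convergence yield
\begin{equation}\label{eq:X}
X=\int\sigma_A\sigma_B\,\widehat g\,\overline{\widehat h}\,d\xi
=\sum_{(i,j)\in\cR}a^{-\alpha i}b^{\beta j}\langle G_{ij},H_{ij}\rangle,
\end{equation}
where $G_{ij}=g*\eta_i*\zeta_j$ and $H_{ij}=h*\tphi_i*\tpsi_j$.

Let $G=(\sum|G_{ij}|^2)^{1/2}$ and $H=(\sum|H_{ij}|^2)^{1/2}$. By (F3), the map
$u\mapsto(u*\eta_i)_i$ is bounded from $L^{p_1}$ to $L^{p_1}(\ell^2)$. By the
Marcinkiewicz-Zygmund theorem, it remains bounded on $\ell^2$-valued functions. Apply
this to $(g*\zeta_j)_j$ and use (F3) for $B$. We obtain
$\|G\|_{p_1}\lesssim\|g\|_{p_1}$, and in the same way
$\|H\|_{p_2'}\lesssim\|h\|_{p_2'}$.

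Since $G_{ij}=G_{ij}*\tphi_i*\tpsi_j$, estimate \eqref{eq:young} and Minkowski's
inequality (here $p_1\le2$ is used) give, at every point,
\[
\sum_{i,j}v(i,j)^{-2/p_1}|G_{ij}|^2\lesssim\sum_{i,j}\|G_{ij}\|_{p_1}^2
\le\|G\|_{p_1}^2.
\]
Put $\theta=1-p_1/p_2$, so that $\gamma=\theta/p_1$. By H\"older's inequality for
sums,
\[
\Big(\sum_{i,j}v(i,j)^{-2\gamma}|G_{ij}|^2\Big)^{1/2}
\lesssim\|G\|_{p_1}^{\theta}\,G^{p_1/p_2}.
\]
The right-hand side has $L^{p_2}$-norm $\|G\|_{p_1}$. Now \eqref{eq:weight},
\eqref{eq:X} and the inequalities of Cauchy-Schwarz and H\"older give
$X\lesssim\|G\|_{p_1}\|H\|_{p_2'}$, as required.
\end{proof}

At the endpoints, we use the following substitute.

\begin{lemma}\label{lem:endpoint}
Let $\gamma<1$ and $1/r=1-\gamma$. If (b) or (c) of Theorem~\ref{thm:main} holds, then
\[
\sup_ia^{-\alpha i}\|\omega^A_i*k_B\|_r+\sup_jb^{\beta j}\|\omega^B_j*k_A\|_r<\infty.
\]
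\end{lemma}

\begin{proof}
By \eqref{eq:kernel} and \eqref{eq:weight}, for $1\le t\le\infty$,
\[
\|a^{-\alpha i}b^{\beta j}\omega^A_i*\omega^B_j\|_t
\lesssim K_z(i,j)^\gamma\,v(i,j)^{1/r-1/t}.
\]
Fix $i$. Apply Lemma~\ref{lem:lacunary}, with $r_0=1$ and $v_j=v(i,j)$, to the sum
over $J_i$; this is allowed by Lemma~\ref{lem:growth}(i). Use the triangle inequality
for the other terms. Then
\[
a^{-\alpha i}\|\omega^A_i*k_B\|_r
\lesssim\Big(\sum_{j\in J_i}K_z(i,j)^{\gamma r}\Big)^{1/r}
+\sum_{j\notin J_i}K_z(i,j)^\gamma.
\]
As $\gamma r=\gamma/(1-\gamma)$, this is bounded by Proposition~\ref{prop:K} and
\eqref{eq:threshold}. The second supremum is treated symmetrically.
\end{proof}

\subsection{The case $z\in(0,1)^2$}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Put $u=\sum_i|f_i|$. By \eqref{eq:repro}, $|f*\psi_j|\lesssim\omega^B_j*u$. By
Lemma~\ref{lem:wolff}, it suffices to show
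\[
\|Mu\|_{p_2}\lesssim\|f\|,\qquad\text{where }\
Mu=\sup_jb^{\beta j}\omega^B_j*u\le k_B*u.
\]

\noindent\textbf{Case 1:} $p_1>1$. Let $g=\sup_ia^{\alpha i}|f_i|$, so that
$\|g\|_{p_1}=\|f\|$. By \eqref{eq:repro}, $u\lesssim k_A*g$. If $p_2<\infty$,
Proposition~\ref{prop:HLS} gives the claim. If $p_2=\infty$, then (b) or (c) holds,
and Lemma~\ref{lem:endpoint} with $r=p_1'$ gives
\[
\|Mu\|_\infty\lesssim\sup_jb^{\beta j}\|\omega^B_j*k_A\|_{p_1'}\|g\|_{p_1}
\lesssim\|f\|.
\]

\noindent\textbf{Case 2:} $p_1=1$. For measurable $w\ge0$, apply
Lemma~\ref{lem:carleson} with $w_i=a^{-\alpha i}w$. Since $\alpha>0$, this gives
\begin{equation}\label{eq:dual}
\int uw\,dx\lesssim\|f\|\,\sup_\ell a^{-\alpha\ell}\|\omega^A_\ell*w\|_\infty.
\end{equation}
If $p_2<\infty$, then (b) or (c) holds. Take $w=k_B*h$ with $h\ge0$ and
$\|h\|_{p_2'}\le1$. By Lemma~\ref{lem:endpoint} with $r=p_2$, the supremum in
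\eqref{eq:dual} is bounded. Hence $\|k_B*u\|_{p_2}\lesssim\|f\|$.

If $p_2=\infty$, then $\gamma=1$. Take $w=b^{\beta j}\omega^B_j(x-\cdot)$. By
\eqref{eq:kernel} and \eqref{eq:weight}, the supremum in \eqref{eq:dual} is bounded
uniformly in $j$ and $x$. Hence $\|Mu\|_\infty\lesssim\|f\|$.
\end{proof}

\appendix

\section{Miscellaneous results}

The results below are standard, at least for isotropic dilations. We prove them in the
form used above. The first belongs to the folklore of real interpolation.

\begin{lemma}\label{lem:lacunary}
Let $0<r_0<p<\infty$, $0<q<\infty$ and $I\subseteq\Z$. Let $v_n>0$ satisfy
$v_l\le C\kappa^{l-n}v_n$ for all $l\le n$ in $I$. If
$\|h_n\|_r\le c_nv_n^{1/p-1/r}$ for $n\in I$ and $r\in\{r_0,\infty\}$, then
\[
\Big\|\Big(\sum_{n\in I}|h_n|^q\Big)^{1/q}\Big\|_p\lesssim\|c\|_{\ell^p},
\]
with a constant depending only on $r_0,p,q,C,\kappa$.
\end{lemma}

\begin{proof}
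By H\"older's inequality, the hypothesis holds for all $r\in[r_0,\infty]$. Decreasing
$q$, assume that $k=p/q\ge2$ is an integer. Let $\epsilon=\min\{1/p,1/r_0-1/p\}$. For
$n_1\le\dots\le n_k$, estimate $h_{n_1}$ with $1/r=1/p-\epsilon$, $h_{n_k}$ with
$1/r=1/p+\epsilon$, and the other factors with $r=p$. This gives
\[
\int\prod_{l=1}^k|h_{n_l}|^q\,dx
\le\Big(\frac{v_{n_1}}{v_{n_k}}\Big)^{\epsilon q}\prod_{l=1}^kc_{n_l}^q
\lesssim\kappa^{-\epsilon q(n_k-n_1)}\sum_{l=1}^kc_{n_l}^p.
\]
For given $l$, $n_l$ and $t=n_k-n_1$, there are at most $(2t+1)^{k-1}$ such tuples.
Summation yields $\int(\sum_n|h_n|^q)^k\,dx\lesssim\sum_nc_n^p$.
\end{proof}

The second is the anisotropic form of Jawerth's embedding \cite{J}.

\begin{lemma}\label{lem:sobolev}
If $0<p_1<p_2\le\infty$ and $\alpha-1/p_1=\beta-1/p_2$, then
$\F{\alpha}{p_1,\infty}(A)\hookrightarrow\F{\beta}{p_2,q}(A)$ for every $q>0$.
\end{lemma}

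\begin{proof}
Assume $q\le p_1$, and normalize $\|f^*\|_{p_1}=1$, with $f^*$ as in (F4). For each
$y$, we have $f^*\ge a^{\alpha i}|f*\varphi_i(y)|$ on a set of measure $a^{-i}$. Hence
$a^{\alpha i}\|f*\varphi_i\|_\infty\le a^{i/p_1}$, and
\[
a^{\beta i}|f*\varphi_i|\le\min\big\{a^{i/p_2},\ a^{-i(1/p_1-1/p_2)}f^*\big\}.
\]
If $p_2<\infty$, split the sum over $i$ where $a^i$ passes $f^*(x)^{p_1}$. The
$\ell^q$-norm of the left-hand side is then $\lesssim(f^*)^{p_1/p_2}$, which has
$L^{p_2}$-norm one. If $p_2=\infty$, then
$\sum_{i\ge\ell}|a^{\beta i}f*\varphi_i|^q\lesssim a^{-\ell q/p_1}(f^*)^q$. By
H\"older's inequality, the mean of the right-hand side over any set of measure
$a^{-\ell}$ is at most one.
\end{proof}

The third is a Carleson embedding; compare \cite{CMS}.

\begin{lemma}\label{lem:carleson}
For $f\in\F{\alpha}{1,\infty}(A)$ and measurable functions $w_i\ge0$,
\[
\sum_i\int a^{\alpha i}|f*\varphi_i|\,w_i\,dx\lesssim W\,\|f\|_{\F{\alpha}{1,\infty}(A)},
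\qquad W=\sup_{\ell\in\Z,\,x\in\R^d}\Big(\chi^A_\ell*\sum_{i\ge\ell}w_i\Big)(x).
\]
\end{lemma}

\begin{proof}
Fix $t>0$ and let $Y_i=\{a^{\alpha i}|f*\varphi_i|>t\}$. The ellipsoids
$y+A^{-i}\Omega_A$ with $y\in Y_i$ lie in $\{f^*>t\}$. This set has finite measure by
(F4), so the indices $i$ that occur are bounded below. Proceeding by increasing $i$,
add at each stage a maximal family of these ellipsoids that keeps the selection
disjoint. Call the selected ones $y_n+A^{-i_n}\Omega_A$. Every $y\in Y_i$ then lies in
$y_n+2A^{-i_n}\Omega_A$ for some $n$ with $i_n\le i$. The latter set is covered by a
bounded number of translates of $A^{-i_n}\Omega_A$. Hence
\[
\sum_i\int_{Y_i}w_i\,dx\lesssim W\sum_na^{-i_n}\le W\,\m(\{f^*>t\}).
\]
Integrate over $t>0$ and use (F4).
\end{proof}

The last is an inequality of Muckenhoupt-Wheeden and Wolff type; compare
\cite[Sections~3.6 and~4.5]{AH}.

\begin{lemma}\label{lem:wolff}
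Let $\beta<0$ and $p,q\in(0,\infty]$. If $f\in\SP$ and a measurable $u\ge0$ satisfy
$|f*\psi_j|\le\omega^B_j*u$ for all $j$, then
\[
\|f\|_{\F{\beta}{p,q}(B)}\lesssim\big\|\sup_jb^{\beta j}\omega^B_j*u\big\|_p.
\]
\end{lemma}

\begin{proof}
We drop the superscript $B$ and assume that the right-hand side is finite. By (F2), we
may assume that $q\le1$ and, if $p<\infty$, that $k=p/q\ge2$ is an integer. Put
$g_j=(b^{\beta j}\omega_j*u)^q$.

First, $\chi_\ell*\omega_j\lesssim\omega_\ell$ for $j\ge\ell$. To see this, take
$\ell=0$ by dilation. The left-hand side is bounded by $\|\omega\|_1$. If $\rho_B(x)$
is large and $y\in\Omega_B$, then $\omega_j(x-y)\lesssim b^{-j}\rho_B(x)^{-2}$, which
gives the required decay. Jensen's inequality and $\beta<0$ now imply
\begin{equation}\label{eq:wolff}
\chi_\ell*\sum_{j\ge\ell}g_j\le\sum_{j\ge\ell}(b^{\beta j}\chi_\ell*\omega_j*u)^q
\lesssim g_\ell.
\end{equation}
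This proves the case $p=\infty$.

Let $p<\infty$. The quasi-triangle inequality gives $g_j(x+y)\asymp g_j(x)$ for
$y\in B^{-\ell}\Omega_B$ and $j\le\ell$. So, for $j_1\le\dots\le j_{k-1}=\ell$, the
product $H=g_{j_1}\cdots g_{j_{k-1}}$ satisfies $H\lesssim\chi_\ell*H$. By
\eqref{eq:wolff},
\[
\int H\sum_{j\ge\ell}g_j\,dx
\lesssim\int H\cdot\Big(\chi_\ell*\sum_{j\ge\ell}g_j\Big)dx
\lesssim\int H\,\sup_jg_j\,dx.
\]
Let $G=\sum_{|j|\le N}g_j\in L^k$. Expanding $G^k$ and ordering the indices, we get
$\int G^k\,dx\lesssim\int G^{k-1}\sup_jg_j\,dx$. By H\"older's inequality,
$\|G\|_k\lesssim\|\sup_jg_j\|_k$. It remains to let $N\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D.~R.~Adams and L.~I.~Hedberg,
\emph{Function spaces and potential theory}, Springer, 1996.

\bibitem{Ba} F.~Barthe, \emph{On a reverse form of the Brascamp-Lieb inequality},
Invent. Math. 134 (1998).

\bibitem{BF} D.~Bartusel and H.~F\"uhr,
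\emph{Embeddings of anisotropic Besov spaces into Sobolev spaces}, arXiv:2109.07829.

\bibitem{B03} M.~Bownik, \emph{Anisotropic Hardy spaces and wavelets},
Mem. Amer. Math. Soc. 164 (2003), no.~781.

\bibitem{B07} M.~Bownik,
\emph{Anisotropic Triebel-Lizorkin spaces with doubling measures},
J. Geom. Anal. 17 (2007).

\bibitem{BH} M.~Bownik and K.-P.~Ho,
\emph{Atomic and molecular decompositions of anisotropic Triebel-Lizorkin spaces},
Trans. Amer. Math. Soc. 358 (2006).

\bibitem{BV} M.~Bownik and J.~T.~van Velthoven,
\emph{Triebel-Lizorkin spaces and expansive matrices}, arXiv:2605.13097.

\bibitem{CF} J.~Cheshmavar and H.~F\"uhr,
\emph{A classification of anisotropic Besov spaces},
Appl. Comput. Harmon. Anal. 49 (2020).

\bibitem{CMS} R.~R.~Coifman, Y.~Meyer and E.~M.~Stein,
\emph{Some new function spaces and their applications to harmonic analysis},
J. Funct. Anal. 62 (1985).

\bibitem{HLLRS} Y.~Han, C.-C.~Lin, G.~Lu, Z.~Ruan and E.~T.~Sawyer,
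\emph{Hardy spaces associated with different homogeneities and boundedness of
composition operators}, Rev. Mat. Iberoam. 29 (2013).

\bibitem{J} B.~Jawerth, \emph{Some observations on Besov and Lizorkin-Triebel spaces},
Math. Scand. 40 (1977).

\bibitem{JS} J.~Johnsen and W.~Sickel,
\emph{A direct proof of Sobolev embeddings for quasi-homogeneous Lizorkin-Triebel
spaces with mixed norms}, J. Funct. Spaces Appl. 5 (2007).

\bibitem{KVV1} S.~Koppensteiner, J.~T.~van Velthoven and F.~Voigtlaender,
\emph{Anisotropic Triebel-Lizorkin spaces and wavelet coefficient decay over
one-parameter dilation groups, I}, Monatsh. Math. 201 (2023); arXiv:2104.14361.

\bibitem{KVV2} S.~Koppensteiner, J.~T.~van Velthoven and F.~Voigtlaender,
\emph{Anisotropic Triebel-Lizorkin spaces and wavelet coefficient decay over
one-parameter dilation groups, II}, Monatsh. Math. 201 (2023); arXiv:2204.10110.

\bibitem{KVV} S.~Koppensteiner, J.~T.~van Velthoven and F.~Voigtlaender,
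\emph{Classification of anisotropic Triebel-Lizorkin spaces},
Math. Ann. 389 (2024); arXiv:2211.04936.

\bibitem{VV1} J.~T.~van Velthoven and F.~Voigtlaender,
\emph{Classification of anisotropic local Hardy spaces and inhomogeneous
Triebel-Lizorkin spaces}, Math. Z. 307 (2024), article~55.

\bibitem{VV2} J.~T.~van Velthoven and F.~Voigtlaender,
\emph{Discrete Triebel-Lizorkin spaces and expansive matrices}, arXiv:2409.01849.

\bibitem{V} F.~Voigtlaender, \emph{Embeddings of decomposition spaces},
Mem. Amer. Math. Soc. 287 (2023); arXiv:1605.09705.

\end{thebibliography}

\end{document}
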